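\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\sS}{\mathbf{s}\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Culf}{\mathbf{Culf}}
\newcommand{\RFib}{\mathbf{RFib}}
\newcommand{\PrSh}{\mathbf{PrSh}}
\newcommand{\Decomp}{\mathbf{Decomp}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\sd}{Sd}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

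\newtheoremstyle{numbered}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}
  {\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{numbered}
\newtheorem{para}[lemma]{}

\begin{document}

\title{Culf maps and edgewise subdivision via long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18N45, 18N50, 18N60}

\begin{abstract}
We give a short, elementary proof of the theorem of Hackney and Kock that
edgewise subdivision identifies culf maps into an arbitrary simplicial space
$X$ with right fibrations over $\sd X$. One computation of fibers, resting on
the fact that $\sd\Delta^n$ is a poset with a greatest element, produces the
inverse functor and shows that it is an inverse. The proof uses no
factorization systems, localizations, or straightening. We also give a short
deduction of the corollary that the slices of the $\infty$-category of
decomposition spaces are $\infty$-toposes.
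\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Background}

\begin{para}[Culf maps and edgewise subdivision]
A map of simplicial spaces is a right fibration when lifting a simplex
amounts to lifting its last vertex. It is \emph{culf} when lifting a simplex
amounts to lifting its long edge, the edge from the first vertex to the last.
Segal's edgewise subdivision \cite{Segal} connects the two notions. The
vertices of $\sd X$ are the edges of $X$, an $n$-simplex of $\sd X$ is a
$(2n{+}1)$-simplex of $X$, and the last vertex of the former is the long edge
of the latter. Subdivision therefore turns culf maps into right fibrations.
\end{para}

\begin{para}[Decomposition spaces and toposes]
Lamarche conjectured that the culf functors into a given category form a
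topos. This fails in general \cite{Johnstone,BN}. Kock and Spivak \cite{KS}
showed, for simplicial sets, that it becomes true if the domains are allowed
to be decomposition spaces \cite{GKT}, also known as $2$-Segal spaces
\cite{DK}. Hackney and Kock \cite{HK} extended this to simplicial spaces, and
found that the underlying equivalence needs no hypothesis on the base.
\end{para}

\subsection*{Contributions of this paper}

Our purpose is to give a simpler proof of their theorem
\cite[Theorem~C]{HK}.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $X$ be a simplicial space. Edgewise subdivision induces an equivalence of
$\infty$-categories
\[
  \Culf(X)\isoto\RFib(\sd X),
\]
natural in $X$. The inverse takes a right fibration $W\to\sd X$ to a
simplicial space over $X$ whose space of $n$-simplices is
$X_n\times_{X_1}W_0$.
\end{introtheorem}

Here is the argument. Subdivision, as a functor on simplicial spaces over
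$X$, has a right adjoint $U$. To lift a simplex $\Delta^n\to X$ to $UW$ is to
lift $\sd\Delta^n\to\sd X$ to $W$. Now $\sd\Delta^n$ is a poset whose
greatest element is the long edge, so if $W$ is a right fibration it is
enough to lift this one element. It follows that $UW$ is culf, and the case
$n=1$ says that the counit is invertible on vertices. Maps of right
fibrations can be tested on vertices, so the counit is invertible. The unit
is then invertible by a triangle identity.

The full proof is in Sections~\ref{sec:fib} and~\ref{sec:main}. Besides the
formal properties of pullbacks, pushouts and adjunctions, it uses only the
Yoneda lemma and the existence of right Kan extensions. In
Section~\ref{sec:decomp} we deduce the topos-theoretic form of the theorem
\cite[Theorem~D]{HK}, with a brief descent argument in place of the appendix
of \cite{HK}.

\begin{introtheorem}[Theorem~\ref{thm:topos}]\label{thm:B}
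Let $X$ be a decomposition space, and let $\widehat{\sd X}$ be the Rezk
completion of the Segal space $\sd X$. Then
\[
  \Decomp_{/X}\simeq\RFib(\sd X)\simeq\RFib(\widehat{\sd X})
  \simeq\PrSh(\widehat{\sd X}),
\]
so that $\Decomp_{/X}$ is an $\infty$-topos.
\end{introtheorem}

\subsection*{Related work}

\begin{para}[The two proofs of Hackney and Kock]
The first proof in \cite{HK} follows \cite{KS}, where the description of the
inverse by long edges already appears. It constructs natural maps from the
nerve of the category of elements $\el(X)$ to $X$ and to $\sd X$, and compares
pullback along them with the help of the comprehensive factorization system.

Their second proof \cite[\S8]{HK} is the closest to ours, and we take two
ideas from it: the use of the right adjoint $U$, and the observation that
subdivided active maps preserve terminal vertices
\cite[Proposition~8.4]{HK}. The difference lies in showing that the adjunction
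is an equivalence, which occupies most of that section. There, with
$\sd=Q^*$, one works with the whole triple $Q_!\dashv Q^*\dashv Q_*$. The unit
and counit of the first adjunction are shown to be final and ambifinal,
respectively, on representables; a lemma on adjoint triples transfers this to
the second adjunction; and its unit and counit are then shown, degree by
degree, to be cartesian on culf maps and on right fibrations. We need none of
these steps, because we examine only the counit, and only in degree $0$, where
it is given by evaluation at a vertex. The theory of final maps is replaced by
Lemma~\ref{lem:top}, a special case of \cite[Lemma~2.14]{HK} that has a direct
proof by the familiar Mayer--Vietoris induction.
\end{para}

\begin{para}[Localizations of categories of elements]\label{Riva}
A third proof can be extracted from recent work of Riva
\cite[Proposition~2.8]{Riva}. He shows that the localization of $\el(\sd X)$
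at the last-point-preserving maps is equivalent to the localization of
$\el(X)$ at the active maps; the equivalence of Theorem~\ref{thm:A} follows on
taking presheaves. He computes the two relative Rezk nerves, by finding
initial objects in categories of chains in $\DDelta$, and then applies
Mazel-Gee's theorem that the relative Rezk nerve presents the localization
\cite{MG}. Our proof uses neither that theorem nor categories of elements, and
it gives Riva's proposition as a consequence (see~\ref{rmk:loc}).
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Culf maps and right fibrations}\label{sec:fib}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}[Conventions]
Let $\spaces$ be the $\infty$-category of spaces and
$\sS=\Fun(\DDelta\op,\spaces)$ that of simplicial spaces. Simplicial sets are
regarded as degreewise discrete simplicial spaces, and posets are identified
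with their nerves. We write $\Map_X(A,Y)$ for mapping spaces in the slice
$\sS_{/X}$. If $\Delta^n$ lies over $X$ via $\sigma\in X_n$, then by the
Yoneda lemma, evaluation at $\id_{[n]}$ identifies $\Map_X(\Delta^n,Y)$ with
the fiber of $Y_n\to X_n$ over $\sigma$.
\end{para}

\begin{para}[The two classes of maps]\label{defs}
A map $a\colon[m]\to[n]$ in $\DDelta$ is \emph{last-point-preserving} if
$a(m)=n$, and \emph{active} if in addition $a(0)=0$. A simplicial map $Y\to X$
is \emph{cartesian on $a$} if the induced map $Y_n\to X_n\times_{X_m}Y_m$ is an
equivalence. Taking fibers over $X_n$, this says that
\begin{equation}\label{eq:cart}
  a^*\colon\Map_X(\Delta^n,Y)\longrightarrow\Map_X(\Delta^m,Y)
\end{equation}
is an equivalence for every simplex $\Delta^n\to X$.

The map $Y\to X$ is a \emph{right fibration} if it is cartesian on all
last-point-preserving maps, and \emph{culf} if it is cartesian on all active
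maps. These conditions define full subcategories $\RFib(X)$ and $\Culf(X)$ of
$\sS_{/X}$. By \eqref{eq:cart}, both are stable under base change.
\end{para}

\begin{lemma}\label{lem:detect}
A morphism in $\RFib(S)$ is invertible if it is so in degree $0$. A morphism
in $\Culf(X)$ is invertible if it is so in degree $1$.
\end{lemma}

\begin{proof}
For each $n\geq0$ there is a last-point-preserving map $[0]\to[n]$ and an
active map $[1]\to[n]$. They give equivalences $W_n\simeq S_n\times_{S_0}W_0$
and $Y_n\simeq X_n\times_{X_1}Y_1$, natural in $W\in\RFib(S)$ and
$Y\in\Culf(X)$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $W\to S$ be a right fibration, $P$ a finite poset with greatest element
$t$, and $P\to S$ a simplicial map. Then restriction
$\Map_S(P,W)\to\Map_S(\{t\},W)$ is an equivalence.
\end{lemma}

\begin{proof}
For a simplicial subset $K\subseteq P$ containing $t$, put $F(K)=\Map_S(K,W)$,
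and call $K$ \emph{good} if $F(K)\to F(\{t\})$ is an equivalence. A chain in
$P$ containing $t$ spans a simplex with last vertex $t$, and this simplex is
good by \eqref{eq:cart}. Since $t$ can be added to any chain, $P$ is a finite
union of such simplices. We show by induction on $r$ that every union
$C_1\cup\dots\cup C_r$ of $r\geq1$ of them is good.

Let $r\geq2$ and $K=C_1\cup\dots\cup C_{r-1}$. The intersection
$K\cap C_r=\bigcup_{i<r}(C_i\cap C_r)$ is also a union of $r-1$ such
simplices, so $K$, $C_r$ and $K\cap C_r$ are all good. A pushout of sets along
an injection is a pushout of spaces, so $K\cup C_r$ is the pushout of
$K\leftarrow K\cap C_r\to C_r$ in $\sS$. Hence restriction gives
\[
  F(K\cup C_r)\simeq F(K)\times_{F(K\cap C_r)}F(C_r)\simeq F(\{t\}).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem via long edges}\label{sec:main}
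%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}[Edgewise subdivision]\label{sd}
Let $Q\colon\DDelta\to\DDelta$ be the functor
$[k]\mapsto[k]\op\star[k]=[2k{+}1]$, and let $\sd=Q^*\colon\sS\to\sS$ be
precomposition with $Q$. In particular $(\sd X)_0=X_1$. If $a$ preserves last
points, then $Qa=a\op\star a$ is active. Hence $\sd$ takes culf maps to right
fibrations.

A $k$-simplex of $\sd\Delta^n$ is a sequence
$i_k\leq\dots\leq i_0\leq j_0\leq\dots\leq j_k$ in $[n]$, that is, a chain of
intervals $[i_0,j_0]\subseteq\dots\subseteq[i_k,j_k]$. So $\sd\Delta^n$ is the
poset of nonempty intervals of $[n]$. Its greatest element is the long edge
$t_n=[0,n]$. For $a\colon[m]\to[n]$, the map $\sd(a)$ sends $[i,j]$ to
$[a(i),a(j)]$; if $a$ is active, it sends $t_m$ to $t_n$.
\end{para}

\begin{para}[The right adjoint]
Right Kan extension provides a right adjoint $Q_*$ to $\sd$. The induced
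functor $\sd_X\colon\sS_{/X}\to\sS_{/\sd X}$ therefore has the right adjoint
$UW=X\times_{Q_*\sd X}Q_*W$ (see \cite[Proposition~5.2.5.1]{HTT}). We use only
that $U$ exists. Write $\eta$ and $\varepsilon$ for the unit and counit of
$\sd_X\dashv U$.
\end{para}

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:main}
For every simplicial space $X$, the functors $\sd_X$ and $U$ restrict to
inverse equivalences $\Culf(X)\simeq\RFib(\sd X)$, natural in $X$. If $W$ is a
right fibration over $\sd X$, then $(UW)_n\simeq X_n\times_{X_1}W_0$, where
$X_n\to X_1$ takes the long edge.
\end{theorem}

\begin{proof}
Let $W\to\sd X$ be a right fibration. For each simplex
$\sigma\colon\Delta^n\to X$, the adjunction and Lemma~\ref{lem:top} give
equivalences
\[
  \Map_X(\Delta^n,UW)\isoto\Map_{\sd X}(\sd\Delta^n,W)
  \isoto\Map_{\sd X}(\{t_n\},W).
\]
Their composite $\theta_\sigma$ sends $f$ to the restriction of
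$\varepsilon_W\circ\sd(f)$ to $\{t_n\}$.

\smallskip
\emph{The map $UW\to X$ is culf.} Let $a\colon[m]\to[n]$ be active. Then
$\sd(a)$ identifies $\{t_m\}$ with $\{t_n\}$ over $\sd X$, so
$\theta_{\sigma a}\circ a^*\simeq\theta_\sigma$ by naturality of the
adjunction. Hence $a^*$ is an equivalence, as required in \eqref{eq:cart}.
Together with \ref{sd}, this shows that $\sd_X\dashv U$ restricts to an
adjunction between $\Culf(X)$ and $\RFib(\sd X)$.

\smallskip
\emph{The counit is invertible.} For $n=1$, write $\theta_\sigma$ as the
composite
\[
  \Map_X(\Delta^1,UW)\longrightarrow\Map_{\sd X}(\{t_1\},\sd UW)
  \xrightarrow{\ \varepsilon_W\ }\Map_{\sd X}(\{t_1\},W).
\]
The vertex $t_1\in(\sd\Delta^1)_0=(\Delta^1)_1$ is $\id_{[1]}$, so the first
map is the Yoneda equivalence onto the fiber of $(UW)_1\to X_1$ over $\sigma$.
The second map is therefore an equivalence too. It is the map induced by
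$(\varepsilon_W)_0$ on fibers over $\sigma\in X_1=(\sd X)_0$. As $\sigma$ is
arbitrary, $\varepsilon_W$ is invertible in degree $0$, and hence invertible
by Lemma~\ref{lem:detect}.

\smallskip
\emph{The unit is invertible.} Let $Y\to X$ be culf. Since
$\varepsilon_{\sd Y}$ is invertible and
$\varepsilon_{\sd Y}\circ\sd(\eta_Y)\simeq\id$, the map $\sd(\eta_Y)$ is
invertible. Its component in degree $0$ is $(\eta_Y)_1$, so $\eta_Y$ is
invertible by Lemma~\ref{lem:detect}.

\smallskip
This proves the equivalence, and also the formula
$(UW)_n\simeq X_n\times_{X_1}(UW)_1\simeq X_n\times_{X_1}W_0$. Finally, both
$\Culf(X)$ and $\RFib(\sd X)$ are functorial in $X$ by base change, and
$\sd_X$ is natural in $X$ because $\sd$ preserves pullbacks.
\end{proof}

\begin{para}[Remark]\label{rmk:loc}
We can now recover the statement of Riva recalled in \ref{Riva}. Under
$\sS_{/X}\simeq\PrSh(\el X)$, criterion \eqref{eq:cart} identifies $\Culf(X)$
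and $\RFib(\sd X)$ with the presheaves on the two localizations, and $\sd_X$
with restriction along the functor $\omega$ between them induced by $Q$. Since
$\omega^*$ is an equivalence, so is its left adjoint $\omega_!$, and $\omega$
is fully faithful by the Yoneda lemma. It is essentially surjective because
every simplex of $X$ receives an active map from its long edge, which is a
vertex of $\sd X$.
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposition spaces and Rezk completion}\label{sec:decomp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To obtain Theorem~\ref{thm:B} we must pass from right fibrations to
presheaves.

\begin{para}[Standard facts]\label{facts}
We use three foundational results, none of which was needed above.
\begin{enumerate}
\item[(a)] The nerve $\nerve\colon\Cat\to\sS$ is fully faithful, with image
the complete Segal spaces, and has a left adjoint $L$. For a Segal space $S$,
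the unit $S\to\nerve LS$ is the Rezk completion $S\to\widehat S$
\cite{Rezk,JT}.
\item[(b)] \emph{Straightening.} The $\infty$-category of right fibrations of
$\infty$-categories over $\CC$ is equivalent to
$\PrSh(\CC)=\Fun(\CC\op,\spaces)$, naturally in $\CC$
\cite[Theorem~2.2.1.2]{HTT}, \cite[Appendix~A]{GHN}. These are the functors
whose nerves are right fibrations in the sense of \ref{defs}; see
\cite{Boavida}.
\item[(c)] \emph{Descent.} The functor $S\mapsto\sS_{/S}$, acting on maps by
base change, takes colimits in the $\infty$-topos $\sS$ to limits of
$\infty$-categories \cite[\S6.1.3]{HTT}.
\end{enumerate}
\end{para}

The next proposition is known: see Boavida de Brito \cite{Boavida} and
\cite[Appendix~A]{HK} for Segal spaces, and Rasekh \cite{Rasekh} and
Barkan--Steinebrunner \cite[\S2]{BS} for the general case. We include a proof,
by the usual reduction to representables.

\begin{prop}\label{prop:completion}
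For every simplicial space $S$ there are equivalences
\[
  \PrSh(LS)\simeq\RFib(\nerve LS)\isoto\RFib(S),
\]
the second given by base change along the unit.
\end{prop}

\begin{proof}
Let $W\to T$ be a right fibration with $T$ a complete Segal space. Then $W$ is
Segal, since for $n\geq2$ we have
\[
  W_n\simeq T_n\times_{T_1}W_1\simeq T_{n-1}\times_{T_0}W_1
  \simeq W_{n-1}\times_{W_0}W_1,
\]
where $T_n\to T_1$ takes the last edge. The map $s_0\colon W_0\to W_1$ is a
base change of $s_0\colon T_0\to T_1$, so it identifies $W_0$ with the space
of edges lying over equivalences of $T$. Every equivalence of $W$ is such an
edge, and every degenerate edge is an equivalence, so $W$ is complete. By (a)
and (b) we thus have $\RFib(\nerve\CC)\simeq\PrSh(\CC)$, naturally in $\CC$.
This gives the first equivalence. As $L$ preserves colimits, it also shows
that $S\mapsto\RFib(\nerve LS)$ takes colimits to limits.

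The functor $S\mapsto\RFib(S)$ does so as well. Indeed, if $S=\colim_iS_i$,
then every simplex of $S$ factors through some $S_i$. By \eqref{eq:cart}, a
map to $S$ is therefore a right fibration exactly when its base change to each
$S_i$ is one, and (c) restricts to $\RFib(S)\simeq\lim_i\RFib(S_i)$.

Base change along the unit is a natural transformation between these two
functors. It is invertible at $\Delta^n=\nerve[n]$, where the unit itself is
invertible. Every $S$ is a colimit of representables, so it is invertible at
every $S$.
\end{proof}

\begin{para}[Decomposition spaces]
A map in $\DDelta$ is \emph{inert} if it is the inclusion of an interval. A
simplicial space is a \emph{decomposition space} if it sends each pushout in
$\DDelta$ of an active map along an inert map to a pullback \cite{GKT}. Such a
pushout has the form
\begin{equation}\label{eq:pushout}
\begin{tikzcd}[column sep=large]
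  {[k]}\ar[r,"\text{active}"]\ar[d,"\text{inert}"'] &
  {[p]}\ar[d,"\text{inert}"]\\
  {[m]}\ar[r,"\text{active}"'] & {[q]}.
\end{tikzcd}
\end{equation}
We write $\Decomp$ for the subcategory of $\sS$ formed by the decomposition
spaces and the culf maps between them.
\end{para}

The following facts can be found in \cite{BOORS} and \cite[Lemma~4.6]{GKT}.

\begin{lemma}\label{lem:decomp}
If $X$ is a decomposition space, then $\sd X$ is a Segal space and
$\Decomp_{/X}\simeq\Culf(X)$.
\end{lemma}

\begin{proof}
For $n\geq2$, the functor $Q$ sends the square expressing $[n]$ as the union
of $[n{-}1]$ and $\{n{-}1,n\}$ along $\{n{-}1\}$ to a pushout
\eqref{eq:pushout} with $(k,p,m,q)=(1,2n{-}1,3,2n{+}1)$. Hence $\sd X$ is
Segal. If $Y\to X$ is culf, then for any pushout \eqref{eq:pushout} we have
\[
  Y_q\simeq Y_m\times_{X_m}X_q\simeq Y_m\times_{X_k}X_p
  \simeq Y_m\times_{Y_k}Y_p,
\]
so $Y$ is a decomposition space. Every morphism of $\Culf(X)$ is culf, by
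cancellation of pullback squares. Thus $\Decomp_{/X}$ and $\Culf(X)$ are the
same subcategory of $\sS_{/X}$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:topos}
If $X$ is a decomposition space, then
\[
  \Decomp_{/X}\simeq\RFib(\sd X)\simeq\RFib(\widehat{\sd X})
  \simeq\PrSh(\widehat{\sd X}).
\]
In particular, every slice of $\Decomp$ is an $\infty$-topos.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:decomp} and Theorem~\ref{thm:main} give the first equivalence.
The other two are Proposition~\ref{prop:completion} for the Segal space
$S=\sd X$, whose completion we identify with the $\infty$-category $LS$.
\end{proof}

\end{document}
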